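\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\he}{\hat e}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
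\newcolumntype{C}{>{$}c<{$}}

\begin{document}

\title{Comparison geometry of closed quaternionic $4$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hypersurfaces of an $8$-manifold carrying a closed $4$-form $\Omega$ with stabiliser $\Sp(2)\Sp(1)$, and find that the modified scalar curvature $s-\frac34\norm{\nabla\Omega}^2$ does the work of a lower Ricci bound. This gives the estimates of Myers, L\'evy--Gromov, Bishop and Lichnerowicz with no hypothesis on the Ricci tensor. Without any restriction on $\nabla\Omega$, we show that cones with $s\geqslant0$ are Ricci-flat, and that asymptotically Euclidean ends have zero mass.
\end{abstract}

\maketitle

\section{Introduction}

The global theory of positive quaternion-K\"ahler manifolds begins with the fact that they are Einstein. Positivity of the scalar curvature $s$ therefore forces a complete example to be compact, with finite fundamental group and bounded volume. The theory ends with the statement that only the symmetric Wolf spaces occur. This was proved in dimension $8$ by Poon and Salamon \cite{PS}, and proofs in all dimensions have appeared recently \cite{OAI,HLW}. One would like to know how much of it depends on the holonomy reduction.

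In dimension $8$ there is a natural setting for this question. Consider a $4$-form that can be written at each point as
\begin{equation}\label{eq:Omega}
\Omega=\tfrac12\sum_{i=1}^3\omega_i\wedge\omega_i,
\end{equation}
where the $\omega_i$ are the K\"ahler forms of $\bH^2$. It determines an $\Sp(2)\Sp(1)$-structure, and hence a metric, for which it is self-dual. The structure is called \emph{harmonic} if $d\Omega=0$. In higher dimensions the analogous condition implies $\nabla\Omega=0$, by a theorem of Swann \cite{Swann}, but here it does not. Compact examples with infinite fundamental group were given in \cite{Sal01,CM}. Conti, Madsen and Salamon \cite{CMS} then found non-parallel examples with $s>0$ on $\G_2/\SO(4)$.

The traceless Ricci tensor of such a structure is determined by the intrinsic torsion and its derivative \cite{MCS}, and one of its two components vanishes \cite{Witt}. The other does not vanish in general. Indeed, Fowdar \cite{Fowdar} has shown that a compact harmonic structure which is Einstein with $s\geqslant0$ is parallel. In the examples of \cite{CMS}, the Ricci tensor can have arbitrarily negative eigenvalues while $s$ stays nearly constant and $\nabla\Omega$ stays small. Classical comparison geometry therefore says nothing about positive harmonic structures, even when they are close to parallel.

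We shall show that its main conclusions hold nevertheless. Put
\begin{equation}\label{eq:kappa}
\kappa=s-\tfrac34\norm{\nabla\Omega}^2,\qquad\norm{\nabla\Omega}=\max_{\abs X=1}\abs{\nabla_X\Omega},
\end{equation}
where forms are normed so that $\abs\Omega^2=30$. Our main result, Theorem~\ref{thm:main}, says that a complete harmonic manifold with $\kappa\geqslant56$ obeys the same diameter, isoperimetric, total volume and first eigenvalue bounds as an $8$-manifold with $\Ric\geqslant7$. In particular, it is compact and has finite fundamental group. The reason is an identity valid along every hypersurface, Theorem~\ref{thm:identity}, which writes the normal Ricci curvature in terms of $s$, a tangential divergence and explicit squares.

This falls short of a classification. We do not know whether the torsion term in \eqref{eq:kappa} can be removed, nor whether any compact manifold other than a Wolf space has a harmonic structure with $s>0$. For cones and asymptotically Euclidean ends the torsion term does drop out, and Section~\ref{sec:cones} gives rigidity results there under the sole assumption $s\geqslant0$.

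\section{Hypersurfaces}\label{sec:hyp}

Throughout, $(M,\Omega)$ is a connected $8$-manifold with a harmonic structure. Let $\Sigma\subset M$ be a hypersurface with unit normal $n$, and let $t$ be the signed distance from $\Sigma$, so that $n=\partial/\partial t$. We write $A=\nabla n$ for the shape operator, $H$ for its trace and $A^\circ$ for its traceless part. A dot denotes the Lie derivative along $n$, and in Sections~\ref{sec:hyp} and~\ref{sec:ricci} the symbol $d$ denotes the exterior derivative along the level sets of $t$.

\subsection{The induced $\SO(4)$-structure}

The group $\Sp(2)\Sp(1)$ is transitive on $S^7$ with stabiliser $\SO(4)$, so each level set inherits an $\SO(4)$-structure; compare \cite{CM}. Locally there is an orthonormal coframe $dt,e^1,e^2,e^3,f^0,\dots,f^3$ such that
\[
\omega_i=dt\wedge e^i+\he^i+\eta_i,\qquad\he^i=e^j\wedge e^k,\qquad\eta_i=f^0\wedge f^i+f^j\wedge f^k,
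\]
for $(i,j,k)$ cyclic. The group $\SO(4)$ acts on $F=\langle f^0,\dots,f^3\rangle$ by its standard representation, and rotates the $e^i$ as it does the $\eta_i$. The forms
\[
v=e^{123},\qquad w=\sum e^i\wedge\eta_i,\qquad x=\sum\he^i\wedge\eta_i,\qquad y=f^{0123}
\]
are independent of the coframe. With $\vol=v\wedge y$, we have $*v=y$, $*w=x$, $\abs v^2=1$ and $\abs w^2=6$. Expanding \eqref{eq:Omega} gives
\[
\Omega=dt\wedge\alpha+\beta,\qquad\alpha=3v+w,\qquad\beta=*\alpha=x+3y,
\]
and closedness of $\Omega$ reads
\begin{equation}\label{eq:closed}
d\beta=0,\qquad\dot\beta=d\alpha.
\end{equation}

Let $\star$ be the Hodge star of $F$, and define $J_i\xi=\xi\hook\eta_i$ for $\xi\in F$. Then $J_1J_2=J_3$ and $\xi\wedge\eta_i=-\star J_i\xi$. For a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of elements of $F$, set
\begin{gather*}
T\lambda=\sum J_i\lambda_i,\qquad(C\lambda)_k=J_i\lambda_j-J_j\lambda_i\quad\text{for $(i,j,k)$ cyclic},\\
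W(\lambda)=\sum\he^i\wedge\lambda_i,\qquad U(\lambda)=\sum e^i\wedge\star\lambda_i.
\end{gather*}
The maps $W$ and $U$ are isometric, and
\begin{equation}\label{eq:pair}
W(\lambda)\wedge U(\mu)=-\ip\lambda\mu\vol,\qquad\star\xi\wedge v\wedge\zeta=\ip\xi\zeta\vol.
\end{equation}

We label $\SO(4)$-modules by their dimension. The space of triples is the orthogonal sum of
\[
V_4=\{J\xi:=(J_1\xi,J_2\xi,J_3\xi)\}\qquad\text{and}\qquad V_8=\ker T.
\]
The quaternion relations show that $C=2$ on $V_4$, that $C=-1$ on $V_8$, and that $TJ\xi=-3\xi$. We shall also need
\[
V_1=\bR,\qquad V_3=\Lambda^2_+F,\qquad V_5=S^2_0V_3,\qquad V_9=V_3\otimes\Lambda^2_-F.
\]
These six modules are irreducible and pairwise inequivalent.

\subsection{Normal derivatives}

The derivative of the coframe $(e^i,f^a)$ is given by a matrix $E$. Its symmetric part is $A$. Its skew part $B$ gives the covariant derivative of the coframe along $n$. As $B$ commutes with $*$,
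\begin{equation}\label{eq:nablan}
\abs{\nabla_n\Omega}^2=2\abs{B\cdot\beta}^2.
\end{equation}
A change of adapted coframe adds an element of $\mathfrak{so}(4)$ to $E$, so at a given point we may suppose that the $4\times4$ diagonal block of $E$ is symmetric. Then
\[
\dot e^i=\sum P_{ij}e^j+\lambda_i,\qquad\dot f^a=\sum\mu_j^ae^j+Sf^a+(S^\circ f)^a,
\]
where $\lambda,\mu$ are triples in $F$, $S$ is a scalar, and $S^\circ$ is symmetric and traceless. It follows that
\[
\dot\eta_i=2S\eta_i+k_i+\sum e^j\wedge J_i\mu_j,
\]
where $k_i=S^\circ\cdot\eta_i\in\Lambda^2_-F$, and that
\begin{equation}\label{eq:A}
\abs A^2=\abs{\operatorname{sym}P}^2+4S^2+\tfrac12\sum\abs{k_i}^2+\tfrac12\abs{\lambda+\mu}^2.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq:normal}
\begin{aligned}
\dot v&=(\tr P)v+W(\lambda),\\
\dot w&=2Sw+\sum P_{ij}e^j\wedge\eta_i+\sum e^i\wedge k_i-\star T\lambda+W(C\mu),\\
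\dot x&=(\tr P+2S)x-\sum P_{ij}\he^i\wedge\eta_j+\sum\he^i\wedge k_i+U(C\lambda)+v\wedge T\mu,\\
\dot y&=4Sy+U(\mu).
\end{aligned}
\end{equation}
The same formulae compute $B\cdot\beta$. One replaces $P$ by its skew part, $S$ and $k_i$ by zero, and $(\lambda,\mu)$ by $\frac12(\lambda-\mu,\mu-\lambda)$.

\subsection{Tangential derivatives}

A change of coframe that is the identity at a given point alters $d\eta_i$ there by $\theta_j\wedge\eta_k-\theta_k\wedge\eta_j$, for arbitrary $1$-forms $\theta_i$. Since $C$ is invertible, this can be used to remove the component of $d\eta_i$ in $\Lambda^3F$, as well as the terms that rotate the $\eta_i$ in the directions $e^j$. At that point, we then have
\begin{equation}\label{eq:structure}
\begin{aligned}
de^i&=\sum a_{ij}\he^j+\sum b_{ij}\wedge e^j+\sum c_{ij}\eta_j+c_i^-,\\
d\eta_i&=\sum\he^j\wedge J_ip_j+2q\wedge\eta_i+\sum e^j\wedge q^-_{ij}.
\end{aligned}
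\end{equation}
Here $a_{ij},c_{ij}$ are scalars, $b_{ij},p_j\in F$, $c_i^-,q_{ij}^-\in\Lambda^2_-F$ and $q=\sum q_je^j$. The component $p_j^a$ is the coefficient of $\he^j$ in $df^a$. Therefore
\begin{equation}\label{eq:tangential}
\begin{aligned}
dv&=\sum b_{ii}\wedge v+\sum c_{ij}\he^i\wedge\eta_j+\sum\he^i\wedge c_i^-,\\
dw&=\sum a_{ij}\he^j\wedge\eta_i+2q\wedge w-\sum e^i\wedge e^j\wedge q_{ij}^-\\
&\qquad+2(\tr c)y+\sum e^j\wedge\star J_ib_{ij}-v\wedge Tp,\\
dx&=v\wedge\Big(\sum\epsilon_{ijk}a_{jk}\eta_i+2\sum q_i\eta_i+\sum q_{ii}^-\Big)\\
&\qquad+2\sum\epsilon_{ijk}c_{ji}e^k\wedge y+\sum\he^j\wedge\star(J_ib_{ji}-J_jb_{ii}),\\
dy&=4q\wedge y+\sum\he^j\wedge\star p_j,
\end{aligned}
\end{equation}
where each sum is over all its indices.

The equations \eqref{eq:closed} are linear and equivariant in the coefficients, so they can be imposed on one isotypic component at a time.

\begin{lemma}\label{lem:components}
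The isotypic components of $dv$, $dw$ and $dy$ are as follows.
\begin{enumerate}
\item[\upshape(i)] On $V_1$, writing $P_{ij}=P\delta_{ij}$,
\[
dv=2Sx,\qquad dw=(2P-4S)x+12Sy,\qquad dy=0.
\]
\item[\upshape(ii)] On $V_3$,
\[
dv=-3q\wedge w,\qquad dw=q\wedge w,\qquad dy=4q\wedge y.
\]
\item[\upshape(iii)] On $V_4$, write $\lambda=J\ell$, $\mu=Jm$, and put $b=\frac14(\ell+3m)$, $p_0=\frac14(3\ell+5m)$. Then
\[
dv=3b\wedge v,\qquad dw=U(J(3p_0-b))+3v\wedge p_0,\qquad dy=\sum\he^j\wedge\star J_jp_0.
\]
\item[\upshape(iv)] On $V_5\oplus V_9$, write $z$ and $\gamma$ for the components of $\dot x$ and $dv$. Then
\[
dv=\gamma,\qquad dw=z-3\gamma,\qquad dy=0.
\]
\item[\upshape(v)] On $V_8$,
\[
dv=0,\qquad dw=U(3\mu-\lambda),\qquad dy=\sum\he^j\wedge\star p_j.
\]
\end{enumerate}
There are no other components.
\end{lemma}

\begin{proof}
The last assertion is visible in \eqref{eq:tangential}.

(i) With $a_{ij}=a\delta_{ij}$ and $c_{ij}=c\delta_{ij}$, we have $dv=cx$ and $dw=ax+6cy$. Comparing $d\alpha$ with $\dot\beta=(2P+2S)x+12Sy$ gives $c=2S$ and $a=2P-4S$.

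(ii) Put $a_{ij}=\sum\epsilon_{ijk}a_k$ and $c_{ij}=\sum\epsilon_{ijk}c_k$. The equation $dx+3dy=0$ gives $a_k=-q_k$ and $c_k=3q_k$. It remains to note that $\sum\epsilon_{ijk}q_k\he^i\wedge\eta_j=-q\wedge w$.

(iii) Put $b_{ij}=\delta_{ij}b+\sum\epsilon_{ijk}J_k\tilde b$ and $p=Jp_0$. Then
\[
\sum_iJ_ib_{ij}=J_j(b-2\tilde b),\qquad\sum_i(J_ib_{ji}-J_jb_{ii})=2J_j(\tilde b-b).
\]
So $d\beta=0$ gives $2\tilde b=2b-3p_0$, and this yields the stated forms of $dv,dw,dy$. Comparing
\[
d\alpha=U(J(3p_0-b))-3v\wedge(3b-p_0),\qquad\dot\beta=U(J(2\ell+3m))-3v\wedge m
\]
gives the values of $b$ and $p_0$.

Parts (iv) and (v) follow directly from $\dot\beta=3dv+dw$.
\end{proof}

\section{The normal Ricci curvature}\label{sec:ricci}

There are two second-order equations along $\Sigma$ that involve $\Ric(n,n)$, namely those of Riccati and Gauss:
\begin{equation}\label{eq:RG}
\dot H=-\Ric(n,n)-\abs A^2,\qquad s_\Sigma=s-2\Ric(n,n)+H^2-\abs A^2.
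\end{equation}
In our situation, both left-hand sides are quadratic in first derivatives up to a divergence along $\Sigma$. For $\dot H$, this is a consequence of closedness.

\begin{lemma}\label{lem:Hdot}
Let $\chi=\frac1{12}(v+3w)$, and define $D$ by $D\vol=\dot\alpha\wedge d\chi+d\alpha\wedge\dot\chi$. Then
\[
(\dot H+H^2)\vol=D\vol+d(\dot\alpha\wedge\chi).
\]
\end{lemma}

\begin{proof}
Only the $V_1$-component $(2P+2S)x+12Sy$ of $\dot\beta$ pairs with $\chi$, and it gives $(3P+4S)\vol$. By \eqref{eq:closed}, therefore,
\[
H\vol=\dot\beta\wedge\chi=d\alpha\wedge\chi
\]
on every level set. Differentiate in $t$, and use $d\dot\alpha\wedge\chi=d(\dot\alpha\wedge\chi)+\dot\alpha\wedge d\chi$.
\end{proof}

For $s_\Sigma$, we use the $3$-form $\varphi=v-w$. It defines a $\G_2$-structure inducing the given metric on $\Sigma$, with $\psi=*\varphi=y-x$. Its torsion forms are defined by
\[
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi,
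\]
and Bryant's formula \cite[\S4.5]{Bryant} states that
\[
s_\Sigma=12\,\delta\tau_1+\tfrac{21}8\tau_0^2+30\abs{\tau_1}^2-\tfrac12\abs{\tau_2}^2-\tfrac12\abs{\tau_3}^2.
\]
Now $\abs{d\varphi}^2=7\tau_0^2+36\abs{\tau_1}^2+\abs{\tau_3}^2$ and $\abs{d\psi}^2=48\abs{\tau_1}^2+\abs{\tau_2}^2$, while $d\beta=0$ gives $d\psi=4\,dy$. Hence
\begin{equation}\label{eq:G}
s_\Sigma=12\,\delta\tau_1+G,\qquad G=\tfrac{49}8\tau_0^2+72\abs{\tau_1}^2-\tfrac12\abs{dv-dw}^2-8\abs{dy}^2.
\end{equation}

\begin{theorem}\label{thm:identity}
Along any hypersurface of a harmonic $\Sp(2)\Sp(1)$-manifold, with unit normal $n$,
\begin{equation}\label{eq:identity}
8\Ric(n,n)+4\abs A^2=s-\tfrac34\abs{\nabla_n\Omega}^2+R+\dv_\Sigma Y.
\end{equation}
Here $R$ is the sum of the non-negative terms in the last column of Table~\ref{tab:R}, and $Y$ is a vector field on $\Sigma$ with $\abs Y\leqslant c_0(\abs{A^\circ}+\norm{\nabla\Omega})$ for a universal constant $c_0$.
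\end{theorem}

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{C|C|C|C}
\toprule
&\abs A^2&\abs{\nabla_n\Omega}^2&R\\
\hline
V_1&3P^2+4S^2&0&12P^2+16S^2\\
V_3&0&512\abs q^2&32\abs q^2\\
V_4&\frac32\abs{\ell+m}^2&6\abs{\ell-m}^2&\frac92\abs{\ell+m}^2+6\abs m^2\\
V_5\oplus V_9&\frac12\abs z^2&0&2\abs{z-2\gamma}^2\\
V_8&\frac12\abs{\lambda+\mu}^2&8\abs{\lambda-\mu}^2&8\abs p^2\\
\bottomrule
\end{tabular}
\vskip5pt
\caption{Contributions of the isotypic components, in the notation of Lemma~\ref{lem:components}.}
\label{tab:R}
\end{table}

\begin{proof}
From \eqref{eq:RG},
\[
8\Ric(n,n)+4\abs A^2-s=-6(\dot H+H^2)-s_\Sigma+7H^2-3\abs A^2.
\]
By Lemma~\ref{lem:Hdot} and \eqref{eq:G}, the identity \eqref{eq:identity} therefore holds with
\begin{equation}\label{eq:R}
R=-6D-G+7H^2-3\abs A^2+\tfrac34\abs{\nabla_n\Omega}^2,
\end{equation}
and with $Y=12\tau_1^\sharp-6Z$, where $Z\hook\vol=\dot\alpha\wedge\chi$.

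The forms $v,w,x,y$ are algebraic functions of $\Omega$ and $n$. Their first derivatives, and hence $Y$, are thus $\SO(4)$-equivariant linear functions of $A$ and $\nabla\Omega$. As $\SO(4)$ fixes no non-zero vector tangent to $\Sigma$, the field $Y$ does not involve $H$. This proves the bound on $Y$.

Each term in \eqref{eq:R} is an invariant quadratic form, so inequivalent components do not interact. We evaluate them in turn using \eqref{eq:pair}--\eqref{eq:normal} and Lemma~\ref{lem:components}. The scalars $H$ and $\tau_0$ occur only on $V_1$, and $\tau_1$ occurs only on $V_3$ and $V_4$.

\smallskip\noindent\emph{The component $V_1$.} Here $H=3P+4S$, $\tau_0=\frac{12}7(P-4S)$, and
\begin{align*}
\dot\alpha&=9Pv+(P+2S)w,&12\,d\chi&=(6P-10S)x+36Sy,\\
4\dot\chi&=Pv+(P+2S)w,&d\alpha&=(2P+2S)x+12Sy.
\end{align*}
Since $dv-dw=(6S-2P)x-12Sy$, we obtain
\[
D=6P^2+40PS-4S^2,\qquad G=6P^2-72PS+108S^2.
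\]

\smallskip\noindent\emph{The component $V_3$.} The matrix $E$ is skew and $\dot v=0$. So $\dot\alpha=\dot w=*\dot\beta$, where $\dot\beta=d\alpha=-8q\wedge w$ and $\abs{q\wedge w}^2=4\abs q^2$. Moreover $d\chi=0$ and $d\varphi=4q\wedge\varphi$, whence $\tau_1=\frac43q$. Therefore
\[
D=\tfrac14\abs{\dot\beta}^2=64\abs q^2,\qquad G=(128-32-128)\abs q^2=-32\abs q^2.
\]

\smallskip\noindent\emph{The component $V_4$.} Put $r=3p_0-b=2\ell+3m$. Then
\begin{align*}
\dot\alpha&=W(J(3\ell+2m))+3\star\ell,&4\,d\chi&=U(Jr)+v\wedge r,\\
12\dot\chi&=W(J(\ell+6m))+9\star\ell,&d\alpha&=U(Jr)-3v\wedge m.
\end{align*}
Also $dy=p_0\wedge\psi$, so that $\tau_1=p_0$, and $\abs{dv-dw}^2=36\abs{p_0}^2+12\abs b^2$. Hence
\begin{align*}
D&=-\tfrac12\big(7\abs\ell^2+27\ip\ell m+18\abs m^2\big),\\
G&=30\abs{p_0}^2-6\abs b^2=\tfrac12\big(33\abs\ell^2+108\ip\ell m+87\abs m^2\big).
\end{align*}
With $\xi=\frac12(m-\ell)$, we have $B\cdot\beta=U(J\xi)-3v\wedge\xi$, of squared norm $12\abs\xi^2$.

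\smallskip\noindent\emph{The components $V_5$ and $V_9$.} In both cases $E$ is symmetric, $\dot v=0$ and $\dot w=-{*z}$. Since $d\alpha=z$ and $12\,d\chi=3z-8\gamma$,
\[
D=-\tfrac12\abs z^2+\tfrac23\ip z\gamma,\qquad G=-\tfrac12\abs{z-4\gamma}^2.
\]

\smallskip\noindent\emph{The component $V_8$.} Here
\[
\dot\alpha=W(3\lambda-\mu),\qquad12\dot\chi=W(\lambda-3\mu),\qquad d\alpha=4\,d\chi=U(3\mu-\lambda),
\]
and $B\cdot\beta=2U(\mu-\lambda)$. Thus
\[
D=\tfrac16\ip{3\mu-\lambda}{3\mu-5\lambda},\qquad G=-\tfrac12\abs{3\mu-\lambda}^2-8\abs p^2.
\]

\smallskip
Substituting these values in \eqref{eq:R} gives Table~\ref{tab:R}. In the last case, all terms in $\lambda$ and $\mu$ cancel.
\end{proof}

Since $12P^2+16S^2\geqslant\frac47(3P+4S)^2=\frac47H^2$, we obtain the inequality on which our global results rest.

\begin{corollary}\label{cor:key}
With $\kappa$ as in \eqref{eq:kappa},
\[
\Ric(n,n)+\abs A^2\geqslant\tfrac18\kappa+\tfrac17H^2+\tfrac12\abs{A^\circ}^2+\tfrac18\dv_\Sigma Y.
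\]
\end{corollary}

\begin{remark}
The coefficient $\frac34$ in \eqref{eq:identity} cannot be lowered if the remainder is to stay non-negative. Take the constant matrix $E$ given by $\lambda=3\mu$, with $0\neq\mu\in V_8$, and let $\exp(tE)$ act on a constant coframe of the torus $T^7$. Then $\dot\beta=0=d\alpha$, so we get a harmonic structure on $\bR\times T^7$. On its level sets $R$ and $\dv_\Sigma Y$ vanish, but $\nabla_n\Omega$ does not.
\end{remark}

\section{Comparison theorems}\label{sec:comparison}

The divergence in Corollary~\ref{cor:key} prevents us from arguing along a single geodesic. It is harmless, however, in arguments that integrate over a closed hypersurface. We use three such methods: Gromov's $\mu$-bubbles \cite{Gromov}, the differential inequality for the isoperimetric profile \cite{BP,MJ,Bayle}, and Stern's use of harmonic $1$-forms \cite{Stern}.

The first two produce hypersurfaces by minimising a perimeter, and we recall their regularity theory \cite{Maggi,Morgan}. In a Riemannian $8$-manifold, consider a set with compact boundary that either minimises perimeter for its volume, or minimises perimeter minus the integral of a smooth function. Its boundary is then a smooth hypersurface $\Sigma$ away from finitely many points. The mean curvature of $\Sigma$ is bounded, and its area in a ball of radius $\varepsilon$ is $O(\varepsilon^7)$.

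\begin{lemma}\label{lem:cutoff}
For such a hypersurface there are functions $f_j\in C_c^\infty(\Sigma)$, with $0\leqslant f_j\leqslant1$ and $f_j\to1$ pointwise, such that
\[
\liminf_{j\to\infty}\int_\Sigma\Big(\big(\Ric(n,n)+\abs A^2\big)f_j^2-\abs{\nabla f_j}^2\Big)\geqslant\int_\Sigma\big(\tfrac18\kappa+\tfrac17H^2\big).
\]
\end{lemma}

\begin{proof}
Let $f_j$ vanish within distance $1/j$ of the singular points and equal $1$ beyond distance $2/j$, with $\abs{\nabla f_j}\leqslant2j$. By the area bound, the integrals of $\abs{\nabla f_j}$ and $\abs{\nabla f_j}^2$ tend to zero. As $\nabla\Omega$ is bounded along $\Sigma$, the estimate for $Y$ gives a constant $c$ with
\[
\tfrac18\Big\lvert\int_\Sigma f_j^2\dv_\Sigma Y\Big\rvert\leqslant\tfrac14\int_\Sigma\abs Yf_j\abs{\nabla f_j}\leqslant\tfrac12\int_\Sigma\abs{A^\circ}^2f_j^2+c\int_\Sigma\big(\abs{\nabla f_j}^2+\abs{\nabla f_j}\big).
\]
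Now multiply the inequality of Corollary~\ref{cor:key} by $f_j^2$ and integrate.
\end{proof}

\subsection{The positive case}

For a compact manifold $M$ and $0\leqslant a\leqslant1$, let $I_M(a)$ be the least perimeter of a region of volume $a\Vol(M)$, divided by $\Vol(M)$. We compare with the unit sphere $S^8$, whose scalar curvature is $56$. Since $\kappa$ scales like $s$, any positive lower bound for $\kappa$ can be normalised to this value.

\begin{theorem}\label{thm:main}
Let $M$ be a complete $8$-manifold with a harmonic $\Sp(2)\Sp(1)$-structure such that
\[
s-\tfrac34\norm{\nabla\Omega}^2\geqslant56.
\]
Then
\begin{enumerate}
\item[\upshape(i)] $M$ is compact, its diameter is at most $\pi$, and $\pi_1(M)$ is finite;
\item[\upshape(ii)] $I_M\geqslant I_{S^8}$;
\item[\upshape(iii)] $\Vol(M)\leqslant\Vol(S^8)/\abs{\pi_1(M)}$;
\item[\upshape(iv)] the first non-zero eigenvalue of the Laplacian on functions is at least $8$.
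\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that two points $o,o'$ are at distance greater than $\pi$. By scaling, shifting and smoothing the distance from $o$, we obtain a smooth proper function $\rho$, bounded below, with
\[
\abs{d\rho}\leqslant\theta<1,\qquad\rho(o)<0,\qquad\rho(o')>\pi.
\]
We may assume that $0$, $\pi/2$ and $\pi$ are regular values. On the band $\{0<\rho<\pi\}$, put $h=7\cot\rho$. Let $K_0=\{\rho<\pi/2\}$, and consider the functional
\[
K\longmapsto\operatorname{Per}(K)-\int_M(1_K-1_{K_0})h
\]
on sets that agree with $K_0$ outside a compact subset of the band. Because $h$ tends to $+\infty$ at $\rho=0$ and to $-\infty$ at $\rho=\pi$, level sets near the two ends are barriers, and a minimiser exists; see \cite[\S5.1]{Gromov} or \cite[\S3]{CL}. The existence argument given there does not depend on the dimension.

The boundary of the minimiser separates $o$ from $o'$, so it is not empty. On its regular part $\Sigma$ we have $H=h$, and the second variation gives
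\[
\int_\Sigma\Big(\big(\Ric(n,n)+\abs A^2+\partial_nh\big)f^2-\abs{\nabla f}^2\Big)\leqslant0,\qquad f\in C_c^\infty(\Sigma).
\]
By Lemma~\ref{lem:cutoff},
\[
0\geqslant\int_\Sigma\big(7+\tfrac17h^2-\abs{dh}\big)\geqslant\int_\Sigma\frac{7(1-\theta)}{\sin^2\rho}>0.
\]
This contradiction bounds the diameter, and so $M$ is compact. The same applies to its universal cover, and so $\pi_1(M)$ is finite.

(ii) The profile $I_M$ is continuous, positive on $(0,1)$, and zero at the end points. Fix $a\in(0,1)$, and take an isoperimetric region of volume $a\Vol(M)$. The regular part $\Sigma$ of its boundary has constant mean curvature $H$. Deform it with normal speed $f_j$, and let $I_j$ express the normalised area as a function of the normalised volume. Then $I_j$ is smooth near $a$, it satisfies $I_j\geqslant I_M$ with equality at $a$, and
\[
I_j'(a)=H,\qquad I_j''(a)=\frac{\Vol(M)}{(\int_\Sigma f_j)^2}\int_\Sigma\Big(\abs{\nabla f_j}^2-\big(\Ric(n,n)+\abs A^2\big)f_j^2\Big).
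\]
Lemma~\ref{lem:cutoff} gives $\limsup I_j''(a)\leqslant-(7+\frac17H^2)/I_M(a)$. In terms of $\Phi=I_M^{8/7}$ and $\Phi_j=I_j^{8/7}$, this says that
\begin{equation}\label{eq:profile}
\limsup_{j\to\infty}\Phi_j''(a)\leqslant-8\,\Phi(a)^{-3/4}.
\end{equation}
For the sphere, $\Psi=I_{S^8}^{8/7}$ satisfies $\Psi''=-8\Psi^{-3/4}$. If $\Phi-\Psi$ had a negative minimum at $a$, then each $\Phi_j-\Psi$ would have a local minimum there. This would give
\[
\Phi_j''(a)\geqslant-8\,\Psi(a)^{-3/4}>-8\,\Phi(a)^{-3/4}
\]
for all $j$, contrary to \eqref{eq:profile}.

(iii) Let $c_8$ be the Euclidean isoperimetric constant. As $a\to0$, small geodesic balls show that
\[
I_M(a)\leqslant(c_8+o(1))\,a^{7/8}\Vol(M)^{-1/8},
\]
with equality for the sphere. So (ii) implies $\Vol(M)\leqslant\Vol(S^8)$. We apply this to the universal cover.

(iv) By the symmetrisation argument of B\'erard and Meyer \cite{BM}, the inequality $I_M\geqslant I_{S^8}$ implies that the first eigenvalue of $M$ is at least that of $S^8$.
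\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} implies no lower bound on the Ricci tensor. The structures of \cite{CMS} on $\G_2/\SO(4)$ depend on a function $h$ of the orbit parameter $t$, and have $s=64-\frac43\tan^2(2t)\,h'^2$. Up to a diffeomorphism, they are obtained by moving each principal orbit through time $h(t)$ under a fixed flow. Hence $\norm{\nabla\Omega}$ is proportional to $\abs{h'}$ at each point. The Ricci tensor computed in \cite{CMS}, on the other hand, has an off-diagonal entry $-\frac13\tan(2t)\,h''-4h'$. Choose $h$ supported away from the singular orbits, with $h'$ small and $h''$ large. Then $\kappa\geqslant56$, while the least Ricci eigenvalue is as negative as we please.
\end{remark}

\subsection{The borderline case}

The compact examples of \cite{Sal01,CM} have $b_1>0$. This is impossible for a non-parallel structure with $\kappa\geqslant0$.

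\begin{theorem}\label{thm:bochner}
Let $M$ be a compact $8$-manifold with a harmonic $\Sp(2)\Sp(1)$-structure such that $s\geqslant\frac34\norm{\nabla\Omega}^2$. If $b_1(M)>0$, then $\Omega$ is parallel and $M$ is locally hyperk\"ahler.
\end{theorem}

\begin{proof}
Choose a non-constant harmonic map $u\colon M\to\bR/\mathbb Z$, and put $\phi=(\abs{du}^2+\varepsilon)^{1/2}$. Bochner's formula gives
\[
0=\int_M\Delta\phi=\int_M\frac1\phi\Big(\abs{\nabla du}^2-\frac{\abs{\nabla_{\nabla u}du}^2}{\phi^2}\Big)+\int_M\frac{\Ric(\nabla u,\nabla u)}\phi.
\]
The first integrand on the right is non-negative, so Fatou's lemma applies as $\varepsilon\to0$. Write $n=\nabla u/\abs{du}$ where $du\neq0$. The co-area formula then yields
\[
\int_{\bR/\mathbb Z}\int_{u^{-1}(a)}\Big(\abs A^2+\Ric(n,n)+\frac{\abs{(\nabla_ndu)^\top}^2}{\abs{du}^2}\Big)\,da\leqslant0,
\]
where $\top$ denotes the part tangent to the level set. Almost every level set is a smooth closed hypersurface. On it, by Corollary~\ref{cor:key}, the integral of $\abs A^2+\Ric(n,n)$ is at least that of $\frac12\abs A^2$. Hence $A$ and $(\nabla_ndu)^\top$ vanish wherever $du\neq0$. As $u$ is harmonic, $du$ is parallel.

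The vector field $n$ is therefore Killing, and so it preserves the harmonic form $\Omega$. Thus $\nabla_n\Omega=0$, and also $A=0$ and $\Ric(n,n)=0$. By \eqref{eq:identity}, the integral of $s+R$ over every level set is zero. Both terms are non-negative, so $s=0$. The hypothesis now gives $\nabla\Omega=0$, and a scalar-flat quaternion-K\"ahler manifold is locally hyperk\"ahler.
\end{proof}

\section{Cones and Euclidean ends}\label{sec:cones}

One might hope to build new positive harmonic manifolds by gluing. The models inserted at small scale would then have $s\geqslant0$, and would typically be conical or Euclidean at infinity. Theorem~\ref{thm:identity} restricts such models with no assumption on their torsion.

\subsection{Cones}

By a \emph{harmonic cone} we mean a closed form $\Omega=t^3dt\wedge\alpha+t^4\beta$ on $(0,\infty)\times\Sigma$, where $\alpha$ and $\beta$ come from a fixed $\SO(4)$-structure on a closed $7$-manifold $\Sigma$.

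\begin{theorem}\label{thm:cone}
The scalar curvature of a harmonic cone satisfies $\int_{\{1\}\times\Sigma}s\leqslant0$. Equality holds if and only if the cone is Ricci-flat. In particular, a harmonic cone with $s\geqslant0$ is Ricci-flat.
\end{theorem}

\begin{proof}
On the hypersurface $t=1$, the matrix $E$ is the identity and $\Ric(n,n)=0$. So $P=S=1$, while $z$, $\lambda$, $\mu$ and $\nabla_n\Omega$ vanish, and hence so does $q$. Integrating \eqref{eq:identity} gives
\[
\int_\Sigma s=-8\int_\Sigma\big(\abs\gamma^2+\abs p^2\big).
\]
Suppose that this is zero. By Lemma~\ref{lem:components},
\[
dv=2x,\qquad dw=12y-2x,\qquad dx=dy=0.
\]
We compare with \eqref{eq:tangential}. First, $c_{ij}=2\delta_{ij}=-a_{ij}$, and $c^-$, $p$, $q$ vanish. Next, $q_{ij}^-$ is symmetric and traceless in $i,j$, so it lies in the irreducible module $V_{15}=V_5\otimes\Lambda^2_-F$. Finally,
\[
\sum_ib_{ii}=0,\qquad\sum_iJ_ib_{ij}=0=\sum_iJ_ib_{ji}.
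\]
As $C$ is invertible, the skew part of $b_{ij}$ vanishes. Its symmetric part lies in the irreducible summand $V_{12}$ of $V_5\otimes F=V_8\oplus V_{12}$.

The Ricci tensor of a $\G_2$-structure is a universal expression, linear in the covariant derivative of the torsion plus quadratic in the torsion \cite[\S4.5]{Bryant}. For $\varphi=v-w$, we now have $\tau_1=\tau_2=0$, $\tau_0$ is constant, and $\tau_3$ is a constant combination of $\varphi$ and $v$. The derivative $\nabla\varphi$ is determined by the torsion. The derivative $\nabla v$ is determined by the second fundamental forms of the two distributions, and so is an equivariant linear function of the coefficients in \eqref{eq:structure}. It follows that $\Ric_\Sigma$ is a fixed invariant tensor plus an equivariant linear function of $(b,q^-)\in V_{12}\oplus V_{15}$.

Neither of these modules occurs in
\[
S^2\bR^7=2V_1\oplus V_4\oplus V_5\oplus V_8\oplus V_9,
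\]
so the linear function is zero. The fixed tensor can be evaluated on the unit sphere of $\bH^2$, where it is $6$ times the metric. Therefore the cone is Ricci-flat. The converse is clear.
\end{proof}

\subsection{The mass}

We call an end of $M$ \emph{asymptotically locally Euclidean} if it is identified with the exterior of a ball in $\bR^8/\Gamma$, where the finite group $\Gamma\subset\Sp(2)\Sp(1)$ acts freely on $S^7$, in such a way that
\[
\partial^k(\Omega-\Omega_0)=O(r^{-\tau-k}),\qquad k=0,1,2,
\]
for some $\tau>3$, and if $s$ is integrable there. Here $\Omega_0$ is the constant form \eqref{eq:Omega}. These are the usual conditions under which the ADM mass is defined.

\begin{theorem}\label{thm:mass}
Every asymptotically locally Euclidean end of a harmonic $\Sp(2)\Sp(1)$-manifold has zero mass. If $M$ is the union of a compact set and one such end with $\Gamma$ trivial, and if $s\geqslant0$, then $M$ is the flat space $\bH^2$.
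\end{theorem}

\begin{proof}
Let $\Sigma_r$ be the coordinate sphere of radius $r$. By \cite{MT}, the mass is a non-zero constant times
\[
\lim_{r\to\infty}\int_{\Sigma_r}\big(\Ric-\tfrac12sg\big)(r\partial_r,n).
\]
Replacing $\partial_r$ by $n$ changes the integral by $O(r^{6-2\tau})$, which tends to zero.

On $\Sigma_r$, both $A^\circ$ and $\nabla\Omega$ are $O(r^{-\tau-1})$. The $V_1$-component makes no contribution to $R-4\abs A^2$, by Table~\ref{tab:R}, and the other components are linear in $A^\circ$ and $\nabla\Omega$. So \eqref{eq:identity} gives
\[
r\int_{\Sigma_r}\big(8\Ric(n,n)-s\big)=O(r^{6-2\tau}).
\]
The mass is thus a multiple of $\lim r\int_{\Sigma_r}s$. This limit is zero, because $s$ is integrable.

An $8$-manifold with an $\Sp(2)\Sp(1)$-structure is spin \cite{Sal82}. Under the last hypotheses, the equality case of the positive mass theorem \cite{Witten,Bartnik} shows that $M$ is isometric to $\bR^8$. The coefficients of $\Omega$ are then bounded harmonic functions, and so are constant.
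\end{proof}

\section{Other closed geometries}

Theorem~\ref{thm:main} has no counterpart for the other groups on Berger's list whose defining form can be closed without being parallel. For a closed $\G_2$-structure one has $s=-\frac12\abs{\tau_2}^2$ \cite{Bryant}, so there is no positive case. For an almost K\"ahler structure there is one, but the scalar curvature does not control the diameter even when the torsion vanishes, as $S^2\times T^6$ shows.

In the quaternionic case, Table~\ref{tab:R} locates what stands between Theorem~\ref{thm:main} and a statement about $s$ alone. It is the normal derivative $\nabla_n\Omega$ along the minimising hypersurface; the tangential derivatives of $\Omega$ do no harm. It remains open whether a complete harmonic structure with $s\geqslant1$ must be compact.

\end{document}
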